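\documentclass{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{teoL}{Theorem L}
\newtheorem*{teoO}{Theorem O}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{oss}[prop]{Remark}
\DeclareMathOperator*{\osc}{osc}

\title[Orthotropic functionals with arbitrary exponents]{Sharp Lipschitz regularity for orthotropic functionals\\ with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35J75, 35B65, 49N60}
\keywords{Orthotropic functionals, nonstandard growth, Lipschitz regularity, Lorentz spaces, gradient continuity}

\begin{document}

\begin{abstract}
We show that bounded local minimizers of the orthotropic functional with exponents $1<p_1\le\dots\le p_N<\infty$ and source term $f$ are locally Lipschitz, whatever the exponents, as soon as $f$ lies in the Lorentz space $L^{N,\theta}$ with $1/\theta=1+\frac1N\sum_{i=2}^N(1-2/p_i)_+$. No weaker condition on the distribution function of $f$ is sufficient. Thus $f\in L^\gamma$ with $\gamma>N$ is always enough, while the classical condition $f\in L^{N,1}$ is enough if and only if $p_N\le2$. Under the same assumption on $f$, the gradient is continuous in the plane, in the superquadratic range, and for exponents slightly below $2$.
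\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $N\ge2$, let $\Omega\subseteq\mathbb R^N$ be open and let $\mathbf p=(p_1,\dots,p_N)$ with $1<p_1\le\dots\le p_N<\infty$. We write $W^{1,\mathbf p}_{\rm loc}(\Omega)$ for the space of $u\in L^1_{\rm loc}(\Omega)$ such that $u_{x_i}\in L^{p_i}_{\rm loc}(\Omega)$ for every $i$. For $f\in L^1_{\rm loc}(\Omega)$, our object of study is the {\it orthotropic} functional
\[
\mathfrak F_{\mathbf p}(u,\Omega')=\sum_{i=1}^N\frac1{p_i}\int_{\Omega'}|u_{x_i}|^{p_i}\,dx-\int_{\Omega'}f\,u\,dx,\qquad \Omega'\Subset\Omega .
\]
A {\it bounded local minimizer} is a function $U\in W^{1,\mathbf p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ such that $\mathfrak F_{\mathbf p}(U,\Omega')\le\mathfrak F_{\mathbf p}(U+\varphi,\Omega')$ for all $\Omega'\Subset\Omega$ and $\varphi\in W^{1,\mathbf p}_0(\Omega')\cap L^\infty(\Omega')$. Equivalently, $U$ is a weak solution, in that class, of
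\begin{equation}\label{equation}
-\sum_{i=1}^N\big(|U_{x_i}|^{p_i-2}\,U_{x_i}\big)_{x_i}=f .
\end{equation}
Boundedness has to be assumed, since there are unbounded solutions with $f\equiv0$ when the exponents are far apart \cite{Gia}.

Bousquet, Brasco and Leone \cite[Theorem L]{BBL} proved that $U$ is locally Lipschitz if
\[
p_N\le 2\qquad\mbox{and}\qquad f\in L^\gamma_{\rm loc}(\Omega)\ \mbox{ for some }\gamma>N .
\]
Here we remove the first restriction and find the optimal form of the second. By analogy with the $p$-Laplacian, one would expect the optimal assumption to be $f\in L^{N,1}_{\rm loc}(\Omega)$, independently of $\mathbf p$. This turns out to be true for $p_N\le2$ and false in every other case, even when all the exponents coincide.

\subsection{Main results}
We set
\begin{equation}\label{theta}
\kappa=\sum_{i=2}^N\Big(1-\frac2{p_i}\Big)_+,\qquad \theta=\frac N{N+\kappa},\qquad \frac1{\overline p}=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad \overline p\,'=\frac{\overline p}{\overline p-1}.
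\end{equation}
Then $1/2<\theta\le1$, and $\theta=1$ exactly when $p_N\le2$. For a measurable function $f$ on a set $E$, let $\lambda_f(\mu)=|\{x\in E:|f(x)|>\mu\}|$. The Lorentz space $L^{N,\theta}(E)$ is defined by the finiteness of
\[
\|f\|_{L^{N,\theta}(E)}=\left(\int_0^\infty\big(\mu^N\lambda_f(\mu)\big)^{\frac\theta N}\,\frac{d\mu}\mu\right)^{\frac1\theta}.
\]
If $|E|<\infty$, then $L^\gamma(E)\subset L^{N,\theta}(E)\subseteq L^{N,1}(E)\subset L^N(E)$ for every $\gamma>N$.

\begin{teoL}[Lipschitz regularity: arbitrary exponents]
Let $1<p_1\le\dots\le p_N<\infty$ and $f\in L^{N,\theta}_{\rm loc}(\Omega)$. Then every bounded local minimizer $U$ of $\mathfrak F_{\mathbf p}$ is locally Lipschitz. There is $C=C(N,\mathbf p)$ such that, whenever $B_{4R}(x_0)\Subset\Omega$,
\begin{equation}\label{main}
\sum_{i=1}^N\|U_{x_i}\|^{p_i}_{L^\infty(B_R(x_0))}\le C\sum_{i=1}^N\Big(\frac1R\,\osc_{B_{4R}(x_0)}U\Big)^{p_i}+C\,\|f\|^{\overline p\,'}_{L^{N,\theta}(B_{4R}(x_0))}.
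\end{equation}
\end{teoL}

Letting $R\to\infty$ gives a Liouville theorem for all $\mathbf p$: if $\Omega=\mathbb R^N$, $f\equiv0$ and $U(x)=o(|x|)$ at infinity, then $U$ is constant.

Our second result says that no larger rearrangement invariant class of data can be allowed in Theorem L.

\begin{teoO}[Optimality]
Let $1<p_1\le\dots\le p_N<\infty$. Let $h$ be a measurable function on a set $E\subset\mathbb R^N$ of finite measure, with $h\notin L^{N,\theta}(E)$. Then there exist a compactly supported $f\in L^1(\mathbb R^N)$ and a local minimizer $U\in C(\mathbb R^N)\cap C^\infty(\mathbb R^N\setminus\{0\})$ of the corresponding functional $\mathfrak F_{\mathbf p}$, such that
\[
\lambda_f(\mu)\le\lambda_h(\mu)\ \mbox{ for every }\mu>0\qquad\mbox{and}\qquad \lim_{x\to0}U_{x_1}(x)=+\infty .
\]
\end{teoO}

The choice $h(x)=|x|^{-1}\,|\log|x||^{-1/\theta}$ near the origin gives a datum $f$ which belongs to $L^{N,s}$ for every $s>\theta$. In particular $f\in L^{N,1}$ if $p_N>2$.

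Our method also gives information on the continuity of the gradient.

\begin{teoC}[Gradient continuity]
Let $\mathbf p$, $f$ and $U$ be as in Theorem L.
\begin{enumerate}
\item[(i)] At every point $x_0$ where $U$ is differentiable, and thus almost everywhere,
\[
\lim_{r\to0}\|\nabla U-\nabla U(x_0)\|_{L^\infty(B_r(x_0))}=0 .
\]
\item[(ii)] For every $P\ge2$ there exists $p_*=p_*(N,P)<2$ such that $U\in C^1(\Omega)$ whenever $p_*\le p_1\le p_N\le P$. If $N=2$, then $U\in C^1(\Omega)$ for all exponents.
\end{enumerate}
\end{teoC}

\subsection{Comparison with known results}
For $p_N\le2$, Theorem L takes \cite[Theorem L]{BBL} to the endpoint $L^{N,1}$. It also replaces an estimate whose constants depend on $R$, $f$ and $U$ by the explicit bound \eqref{main}.

For $p_1\ge2$ and $f\equiv0$, Lipschitz regularity is due to Bousquet and Brasco \cite{BB}. Source terms were treated for equal exponents by Bousquet, Brasco, Leone and Verde \cite{BBLV}, with $f\in W^{1,s}_{\rm loc}$ and $s>N/2$, and by Demengel \cite{De}, with $f\in L^\infty$. Byun and Kim \cite{BK} deal with viscosity solutions, different exponents $p_i\ge2$ and bounded continuous $f$. They point out that their method does not reach $f\in L^\gamma$ with $\gamma>N$. Orthotropic functionals built on a single $N$-function are studied in \cite{LOS1}.

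In the mixed range $p_1<2<p_N$ we are not aware of a complete earlier proof for arbitrary exponents, even for $f\equiv0$. A general gradient bound is asserted by Lieberman \cite{Li}, but the argument has a gap, see \cite[Remark 1.4]{BB}.

The condition $f\in L^{N,1}$ gives a bounded, and in fact continuous, gradient for the Laplacian \cite{St} and for the $p$-Laplacian \cite{CM,DM,KM}. It gives Lipschitz bounds for many nonuniformly elliptic problems as well \cite{BM}. Theorem O shows that this ``nonlinear Stein theorem'' fails for the orthotropic $p$-Laplacian with $p>2$, where the right second index is
\[
\theta=\frac{N\,p}{N\,p+(N-1)(p-2)} .
\]

For $f\equiv0$, Lipschitz solutions of \eqref{equation} are $C^1$ in the plane, see Bousquet \cite{Bou} and De Silva and Savin \cite{DS}. Very recently, Lee, Ok and Stroffolini \cite{LOS2} and Guan, Liang, Wang and Zhou \cite{GLWZ} proved that they are $C^{1,\alpha}$ in higher dimension, if $p_1\ge2$. Theorem C(ii) takes these results as an input. It extends the $C^1$ conclusion to the optimal class of data and, for $N\ge3$, to some singular exponents. Theorems L, O and C(i) do not depend on them.

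\begin{oss}[What remains open]
The number $p_*$ comes from a compactness argument and is not explicit. For $N\ge3$ and $p_1<p_*$, we do not know whether $U$ is $C^1$, even when $f\equiv0$.
\end{oss}

\subsection{Structure of the proofs}
We never differentiate the equation, so the weights $|u_{x_i}|^{p_i-2}$ never have to be bounded from above. Instead, we fix a direction $e_k$, write $x=(x',x_k)$, and consider the function of $N+1$ variables
\[
u(x',s)-u(x',t)-\phi(s-t),\qquad\phi\mbox{ concave}.
\]
Adding one variable to estimate a difference quotient is an idea found in Brandt \cite{Br}. Concave barriers for two-point functions are the core of the Ishii--Lions method \cite{IL}, used for \eqref{equation} in \cite{BK,De}. Those arguments are pointwise. To handle unbounded data, we use a Caccioppoli inequality for the two-point function, followed by De Giorgi--Stampacchia truncations.

The outcome is that an upper bound $L$ for the difference quotients of step $d$ gives the upper bound $L+3\delta$ for those of step $d/2$. The value of $\theta$ can be read off from this step. A change of slope $\delta$ over a length $d$ in the direction $x_1$ has energy density $\delta^2$. At the same cost, it can be cut off over a length $d\,\delta^{(1-2/p_i)_+}$ in each other direction $x_i$. It is therefore produced by a source of size $\delta/d$ on a box of volume $d^N\delta^\kappa$, whose $L^N$ norm is $\delta^{1/\theta}$. The assumption $f\in L^{N,\theta}$ makes the losses $\delta$ summable over the dyadic scales. When it fails, we nest such boxes and obtain Theorem O.

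Summing over the scales, we find that a Lipschitz solution which is uniformly close to a linear function has an almost constant gradient, in the spirit of Savin's small perturbation theorem \cite{Sa}. After an anisotropic change of scale, a bounded solution with a very large gradient is uniformly close to $0$, and this gives Theorem L. The same statement, applied to blow-ups, gives Theorem C.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects the preliminary material. The two-point estimate is in Section \ref{sec:caccio}, and it is iterated in Section \ref{sec:lip}. Section \ref{sec:hom} concerns the homogeneous equation and is needed only for Theorem C(ii). The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Besides \eqref{theta}, we use the notation
\[
m_i=\max\{p_i,2\},\qquad q=N-\frac14 .
\]
Since $N\ge2$, we have $(N+1)/2<q<N$. Since $p_1$ is the smallest exponent,
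\begin{equation}\label{kappak}
\kappa_k:=\sum_{i\ne k}\Big(1-\frac2{m_i}\Big)\le\kappa,\qquad k=1,\dots,N.
\end{equation}

\subsection{An auxiliary function}
Data are extended by zero outside the set where they are considered. To $f\in L^{N,\theta}(\mathbb R^N)$ we associate the non-increasing function
\begin{equation}\label{omega}
\omega_f(\mu)=\left(\mu^{-q-\kappa}\int_{\{|f|>\mu\}}|f|^q\,dx\right)^{\frac1{N+\kappa}},\qquad\mu>0 .
\end{equation}

\begin{lm}\label{lm:lorentz}
Let $\varrho_\varepsilon$ be a standard mollifier. There is $C=C(N,\mathbf p)$ such that
\[
\int_0^\infty\omega_f(\mu)\,d\mu\le C\,\|f\|^\theta_{L^{N,\theta}}\qquad\mbox{and}\qquad\|f*\varrho_\varepsilon\|_{L^{N,\theta}}\le C\,\|f\|_{L^{N,\theta}} .
\]
\end{lm}

\begin{proof}
We split $\{|f|>\mu\}$ into the sets $\{2^j\mu<|f|\le2^{j+1}\mu\}$, and obtain
\[
\big(\mu\,\omega_f(\mu)\big)^{N+\kappa}=\mu^{N-q}\int_{\{|f|>\mu\}}|f|^q\,dx\le2^q\sum_{j=0}^\infty2^{-j(N-q)}\,(2^j\mu)^N\lambda_f(2^j\mu).
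\]
The power $1/(N+\kappa)=\theta/N$ is subadditive. Taking this power and integrating against $d\mu/\mu$ gives the first estimate. For $g=f*\varrho_\varepsilon$, Jensen's inequality yields
\[
\mu^q\lambda_g(2\mu)\le\int(|g|-\mu)_+^q\,dx\le\int(|f|-\mu)_+^q\,dx\le\int_{\{|f|>\mu\}}|f|^q\,dx .
\]
Thus $(\mu^N\lambda_g(2\mu))^{\theta/N}\le\mu\,\omega_f(\mu)$, and the second estimate follows from the first.
\end{proof}

\subsection{Normalized equations}
Let $\Gamma\ge1$. We call continuous functions $A_1,\dots,A_N:[-2,2]\to\mathbb R$ {\it $(\mathbf p,\Gamma)$-admissible} if, for each $i$, there is $\xi_i\in\mathbb R$ such that $A_i$ is $C^1$ away from $\xi_i$ and
\begin{equation}\label{admissible}
|A_i(\xi)|\le\Gamma,\qquad A_i'(\xi)\ge\frac1\Gamma\,\min\{1,|\xi-\xi_i|\}^{m_i-2},\qquad\mbox{for }\xi\in[-2,2]\setminus\{\xi_i\}.
\end{equation}
The main example is
\begin{equation}\label{model}
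A_i(\xi)=(\varepsilon_i+\xi^2)^{\frac{p_i-2}2}\,\xi,\qquad0\le\varepsilon_i\le1 .
\end{equation}
Here $A_i'(\xi)\ge\min\{1,p_i-1\}\,(\varepsilon_i+\xi^2)^{(p_i-2)/2}$, so \eqref{admissible} holds with $\xi_i=0$ and $\Gamma=\Gamma(\mathbf p)$.

A {\it normalized solution} with datum $f\in L^{N,\theta}(B_1)$ is a Lipschitz function $u$ on $B_1$ such that $|u_{x_i}|\le1$ for every $i$ and, for some admissible $A_1,\dots,A_N$,
\begin{equation}\label{weak}
\sum_{i=1}^N\int A_i(u_{x_i})\,\varphi_{x_i}\,dx=\int f\,\varphi\,dx
\end{equation}
for every Lipschitz $\varphi$ with compact support in $B_1$. In this case $-u$ is a normalized solution for the functions $-A_i(-\,\cdot\,)$. Moreover, for $0<\rho\le1$,
\begin{equation}\label{blow}
u_\rho(y):=\frac{u(\rho\,y)-u(0)}\rho
\end{equation}
is a normalized solution for the same $A_i$. Its datum $\rho f(\rho\,\cdot)$ has quasi-norm $\|f\|_{L^{N,\theta}(B_\rho)}$.

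\begin{lm}[Monotonicity]\label{lm:mono}
For admissible functions and $a,b\in[-2,2]$, we have
\[
\big(A_i(a)-A_i(b)\big)(a-b)\ge c\,|a-b|^{m_i},
\]
with $c=c(\mathbf p,\Gamma)>0$. If $|b-\xi_i|\ge\sigma/4$ for some $0<\sigma\le1$, the left-hand side is also at least $c\,\sigma^{m_i-2}\,|a-b|^2$.
\end{lm}

\begin{proof}
Let $\rho=\max\{|a-\xi_i|,|b-\xi_i|\}\ge|a-b|/2$. Consider the quarter of the segment between $a$ and $b$ adjacent to an endpoint farthest from $\xi_i$. There $|\xi-\xi_i|\ge\rho/2$. As $A_i$ is increasing,
\[
|A_i(a)-A_i(b)|\ge\frac{|a-b|}{4\,\Gamma}\,\min\{1,\rho/2\}^{m_i-2}.
\]
The minimum is at least $|a-b|/4$, and in the second case it is at least $\sigma/8$.
\end{proof}

\begin{lm}[Stability]\label{lm:stab}
Let $u^n$ be normalized solutions, with data $f^n$ and $(\mathbf p,\Gamma)$-admissible functions $A_i^n$. Suppose that $u^n\to u$ and $A^n_i\to A_i$ uniformly, and that $f^n\to0$ in $L^1(B_1)$. Then $u$ satisfies \eqref{weak} with $f\equiv0$.
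\end{lm}

\begin{proof}
Let $0\le\varphi\in C^\infty_0(B_1)$. The test function $\varphi\,(u^n-u)$ shows that
\[
\sum_{i=1}^N\int\varphi\,A_i^n(u^n_{x_i})\,(u^n_{x_i}-u_{x_i})\,dx\to0 .
\]
The same holds with $A_i^n(u_{x_i})$ in place of $A_i^n(u^n_{x_i})$, because $\nabla u^n\to\nabla u$ weakly-$*$ in $L^\infty$. By subtraction and Lemma \ref{lm:mono}, $\nabla u^n\to\nabla u$ in measure. We can thus pass to the limit in \eqref{weak}.
\end{proof}

We next record the anisotropic scaling. Let $\varepsilon\ge0$ and let $u$ solve
\begin{equation}\label{regeq}
-\sum_{i=1}^N\Big((\varepsilon+u_{x_i}^2)^{\frac{p_i-2}2}\,u_{x_i}\Big)_{x_i}=f .
\end{equation}
Given a point $\overline x$ and $H,\Lambda>0$, set
\begin{equation}\label{scaling}
T={\rm diag}\big(H\Lambda^{-1/p_i}\big),\qquad v(y)=\frac{u(\overline x+Ty)}H,\qquad\widetilde f(y)=\frac H\Lambda\,f(\overline x+Ty).
\end{equation}
Then $v_{y_i}=\Lambda^{-1/p_i}u_{x_i}$, and $v$ solves the equation with the functions \eqref{model}, where $\varepsilon_i=\varepsilon\,\Lambda^{-2/p_i}$, and with datum $\widetilde f$. Since $\det T=H^N\Lambda^{-N/\overline p}$,
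\begin{equation}\label{scalingf}
\|\widetilde f\|_{L^{N,\theta}(B_1)}=\Lambda^{-1/\overline p\,'}\,\|f\|_{L^{N,\theta}(\overline x+TB_1)} .
\end{equation}

\subsection{Regularized problems}
We borrow the approximation scheme of \cite{BBL}, which is established there for all exponents $1<p_1\le\dots\le p_N<\infty$. The next statement gathers \cite[Lemmas 2.4 and 2.6]{BBL} and the Euler--Lagrange equation displayed after the first of these lemmas.

\begin{lm}\label{lm:approx}
Let $f\in L^1_{\rm loc}(\Omega)$ and let $U$ be a bounded local minimizer of $\mathfrak F_{\mathbf p}$. Let $B_{2R}\subset B_{4R}\Subset\Omega$ be concentric balls and $M=\|U\|_{L^\infty(B_{4R})}$. For $0<\varepsilon\le\min\{1,R\}$ there is $u^\varepsilon\in C^\infty(\overline{B_{2R}})$ solving \eqref{regeq} in $B_{2R}$ with a right-hand side $f_\varepsilon$, such that
\[
|f_\varepsilon|\le|f*\varrho_\varepsilon|,\qquad|u^\varepsilon|\le M+\varepsilon,\qquad\lim_{\varepsilon\to0}\sum_{i=1}^N\|u^\varepsilon_{x_i}-U_{x_i}\|_{L^{p_i}(B_{2R})}=0 .
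\]
\end{lm}

\section{A Caccioppoli--type inequality for the increments}\label{sec:caccio}

In this section $u$ is a normalized solution with datum $f$. We fix an index $k$, numbers $\sigma,\delta\in(0,1]$, $d\in(0,1)$ and $L\in\mathbb R$, and a point $x_0$ with $B_{2\sqrt d}(x_0)\subset B_1$. We assume that
\begin{equation}\label{slopes}
[L-\delta,L+\delta]\subset\{\xi\in[-2,2]\,:\,|\xi-\xi_k|\ge\sigma/4\}
\end{equation}
and
\begin{equation}\label{stepd}
u(x+d\,e_k)-u(x)\le L\,d,\qquad\mbox{for every }x\in B_{\sqrt d}(x_0).
\end{equation}
We move the origin to $x_0$ and write $x=(x',x_k)$, where $x'=(x_i)_{i\ne k}$. On the set
\[
D=\big\{X=(x',s,t)\in\mathbb R^{N+1}\,:\,|(x',t)|<\sqrt d,\quad0<s-t<d\big\}
\]
we define
\[
w(X)=u(x',s)-u(x',t)-\phi(s-t),\qquad z(X)=w(X)-3\sqrt d\;|(x',t)|,
\]
where
\[
\phi(\tau)=L\,\tau+\frac\delta d\,\tau\,(d-\tau).
\]
On $[0,d]$ we have $\phi'\in[L-\delta,L+\delta]$ and $\phi''=-2\delta/d$.

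Observe that $z\le0$ on $\partial D$. Indeed, $w=0$ for $s=t$, and $w\le0$ for $s-t=d$ by \eqref{stepd}. On the rest of the boundary it is enough to note that $w\le3d$, because $|u_{x_k}|\le1$ and $|\phi'|\le2$.

\begin{prop}[Two-point Caccioppoli inequality]\label{prop:caccio}
There is $C_1=C_1(N,\mathbf p,\Gamma,\sigma)\ge1$ such that, for every $\ell\ge0$,
\begin{equation}\label{caccio}
\begin{split}
\int_{\{z>\ell\}}\Big(\sum_{i\ne k}|z_{x_i}|^{m_i}&+z_s^2+z_t^2\Big)\,dX+\frac\delta d\int_D(z-\ell)_+\,dX\\
&\le C_1\sqrt d\;|\{z>\ell\}|+C_1\int_D\big(|f(x',s)|+|f(x',t)|\big)\,(z-\ell)_+\,dX .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The function $\zeta=(z-\ell)_+$, extended by zero outside $D$, is Lipschitz. For fixed $t$, we test \eqref{weak} with $(x',s)\mapsto\zeta(x',s,t)$, and then integrate in $t$. We do the same with the roles of $s$ and $t$ exchanged. The difference of the two identities is
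\begin{equation}\label{twopoint}
\int_D\mathcal A\cdot\nabla\zeta\,dX+\int_DA_k(\phi')\,(\zeta_s-\zeta_t)\,dX=\int_D\big(f(x',s)-f(x',t)\big)\,\zeta\,dX .
\end{equation}
Here $\phi'=\phi'(s-t)$, and the vector field $\mathcal A$ has components
\begin{gather*}
\mathcal A_i=A_i(u_{x_i}(x',s))-A_i(u_{x_i}(x',t)),\qquad i\ne k,\\
\mathcal A_s=A_k(u_{x_k}(x',s))-A_k(\phi'),\qquad\mathcal A_t=A_k(\phi')-A_k(u_{x_k}(x',t)).
\end{gather*}
The corresponding components of $\nabla w$ are
\[
w_{x_i}=u_{x_i}(x',s)-u_{x_i}(x',t),\qquad w_s=u_{x_k}(x',s)-\phi',\qquad w_t=\phi'-u_{x_k}(x',t).
\]
Hence Lemma \ref{lm:mono} and \eqref{slopes} give
\[
\mathcal A\cdot\nabla w\ge c\,\Big(\sum_{i\ne k}|w_{x_i}|^{m_i}+w_s^2+w_t^2\Big).
\]
We have $|\mathcal A|\le C$, $|\nabla z-\nabla w|\le3\sqrt d$ and $d<1$. Therefore, with a smaller $c$,
\[
\mathcal A\cdot\nabla z\ge c\,\Big(\sum_{i\ne k}|z_{x_i}|^{m_i}+z_s^2+z_t^2\Big)-C\sqrt d .
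\]
By \eqref{slopes}, the function $A_k(\phi'(s-t))$ is $C^1$ on $\overline D$, and $A_k'(\phi')\ge c$. An integration by parts gives
\[
\int_DA_k(\phi')\,(\zeta_s-\zeta_t)\,dX=-2\int_DA_k'(\phi')\,\phi''\,\zeta\,dX\ge4\,c\,\frac\delta d\int_D\zeta\,dX .
\]
Inserting the last two estimates in \eqref{twopoint} proves \eqref{caccio}.
\end{proof}

At its natural scale, the set $D$ is very large. The next lemma first uses the zero order term in \eqref{caccio} to make a level set small, and only then uses the gradient term.

\begin{lm}\label{lm:DG}
For every $K\ge1$ there is $\nu_0=\nu_0(N,K)\in(0,1)$ with the following property. Let $Z\ge0$ be a compactly supported Lipschitz function on $\mathbb R^{N+1}$, and set
\[
S(\ell)=|\{Z>\ell\}|,\qquad Y(\ell)=\int(Z-\ell)_+\,dy .
\]
Let $0<d\le\nu_0$, and let $g\ge0$ satisfy $\|g\|_{L^1}+\|g\|_{L^q}\le\nu_0$. Suppose that $S(0)\le K\,d^{-N}$ and that, for every $\ell\ge0$,
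\begin{align}
Y(\ell)&\le K\,d^{1/4}\,S(\ell)+K\int g\,(Z-\ell)_+\,dy,\label{DG1}\\
\int_{\{Z>\ell\}}|\nabla Z|^2\,dy&\le K\,S(\ell)+K\int g\,(Z-\ell)_+\,dy.\label{DG2}
\end{align}
Then $Z\le1$.
\end{lm}

\begin{proof}
Constants in this proof depend only on $N$ and $K$. Suppose that $Z_*=\max Z>1$. Let $J=4N+1$ and $\ell_j=j\,Z_*/(2J)$. By \eqref{DG1},
\[
\frac{Z_*}{2J}\,S(\ell_{j+1})\le Y(\ell_j)\le K\,d^{1/4}\,S(\ell_j)+K\,\nu_0\,Z_* .
\]
Thus $S(\ell_{j+1})\le2JK\,(d^{1/4}S(\ell_j)+\nu_0)$. After $J$ steps we reach
\begin{equation}\label{small}
S(Z_*/2)\le C\,d^{J/4}\,d^{-N}+C\,\nu_0\le C\,\nu_0^{1/4}.
\end{equation}
In particular, if $\nu_0$ is small, then $S(\ell)\le1$ for $\ell\ge Z_*/2$.

Take such a level $\ell$. Let $\zeta=(Z-\ell)_+$, $n=N+1\ge3$ and $2^*=2n/(n-2)$. By \eqref{DG2} and the inequalities of Sobolev and H\"older,
\[
\|\zeta\|^2_{L^{2^*}}\le C\,S(\ell)+C\,\|\zeta\|_{L^{2^*}}\,S(\ell)^{\frac12+\frac1n-\frac1q}.
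\]
As $n/2<q<n$ and $S(\ell)\le1$, this gives $\|\zeta\|_{L^{2^*}}\le C\,S(\ell)^{\frac12+\frac1n-\frac1q}$. Consequently,
\[
Y(\ell)\le\|\zeta\|_{L^{2^*}}\,S(\ell)^{\frac12+\frac1n}\le C\,S(\ell)^{1+\alpha},\qquad\alpha=\frac2n-\frac1q>0 .
\]
On $(Z_*/2,Z_*)$ we have $Y>0$ and $Y'=-S$ almost everywhere, so that $(Y^{\alpha/(1+\alpha)})'\le-1/C$. We integrate over this interval and use \eqref{small}:
\[
\frac12<\frac{Z_*}2\le C\,Y(Z_*/2)^{\frac\alpha{1+\alpha}}\le C\,S(Z_*/2)^\alpha\le C\,\nu_0^{\alpha/4}.
\]
This is impossible for $\nu_0$ small enough.
\end{proof}

\begin{prop}[Halving the step]\label{prop:half}
There is $\nu=\nu(N,\mathbf p,\Gamma,\sigma)\in(0,1)$ with the following property. If \eqref{slopes} and \eqref{stepd} hold, and
\begin{equation}\label{halfhyp}
d\le\nu,\qquad\delta\ge d^{1/8},\qquad\omega_f\Big(\frac{\nu\,\delta}d\Big)\le d,
\end{equation}
then
\[
u\Big(x_0+\frac d2\,e_k\Big)-u(x_0)\le(L+3\,\delta)\,\frac d2 .
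\]
\end{prop}

\begin{proof}
Let $F=(d/\delta)\,|f|$ on the set $\{|f|>\nu\,\delta/d\}$, and $F=0$ elsewhere. Then $|f|\le(\delta/d)\,(\nu+F)$. By \eqref{omega} and the last condition in \eqref{halfhyp}, and because $F\le\nu^{1-q}F^q$,
\begin{equation}\label{F}
\int F^q\,dx\le\nu^{q+\kappa}\,d^N\delta^\kappa,\qquad\int F\,dx\le\nu^{1+\kappa}\,d^N\delta^\kappa .
\end{equation}
We introduce new variables $y\in\mathbb R^{N+1}$ through
\[
x_i=d\,\delta^{1-\frac2{m_i}}\,y_i\quad(i\ne k),\qquad s=d\,y_k,\qquad t=d\,y_{N+1}.
\]
The Jacobian is $d^{N+1}\delta^{\kappa_k}$, which is at least $d^{N+1}\delta^\kappa$ by \eqref{kappak}. For $X\in D$ we set
\[
Z(y)=\frac{z_+(X)}{\delta\,d},\qquad g(y)=F(x',s)+F(x',t),
\]
and we let $Z=g=0$ otherwise. The sections of $D$ in the variable $s$, and those in the variable $t$, have length at most $d$. Hence \eqref{F} gives
\[
\|g\|_{L^q}\le2\,\nu,\qquad\|g\|_{L^1}\le2\,\nu .
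\]
Moreover $|D|=|B_1|\,d^{N/2+1}$, $\delta\ge d^{1/8}$ and $\kappa\le N$. With the notation of Lemma \ref{lm:DG}, it follows that
\[
S(0)\le|B_1|\,d^{-N/2}\,\delta^{-\kappa}\le|B_1|\,d^{-N}.
\]
Where $z>0$, we have $|z_{x_i}|^{m_i}=\delta^2|Z_{y_i}|^{m_i}$, $z_s^2=\delta^2Z_{y_k}^2$ and $z_t^2=\delta^2Z_{y_{N+1}}^2$. We write \eqref{caccio} at the level $\delta\,d\,\ell$ in the new variables and divide by $\delta^2$. Since $\sqrt d/\delta^2\le d^{1/4}$, we get
\[
\begin{split}
\int_{\{Z>\ell\}}\Big(\sum_{i\ne k}|Z_{y_i}|^{m_i}+Z_{y_k}^2+Z_{y_{N+1}}^2\Big)\,dy&+(1-2\,C_1\nu)\,Y(\ell)\\
&\le C_1\,d^{1/4}\,S(\ell)+C_1\int g\,(Z-\ell)_+\,dy,
\end{split}
\]
where the sum is over $1\le i\le N$. Suppose that $\nu\le1/(4C_1)$. Using $\xi^2\le1+|\xi|^{m_i}$, we see that \eqref{DG1} and \eqref{DG2} hold with $K=2C_1+N+|B_1|$.

We choose $\nu=\min\{1/(4C_1),\nu_0(N,K)/4\}$. Lemma \ref{lm:DG} then gives $z\le\delta\,d$ in $D$. At the point $X=(0,d/2,0)$ this reads
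\[
u\Big(\frac d2\,e_k\Big)-u(0)\le\phi\Big(\frac d2\Big)+\delta\,d=\Big(L+\frac52\,\delta\Big)\,\frac d2 .\qedhere
\]
\end{proof}

\section{Uniform Lipschitz bound}\label{sec:lip}

We first iterate Proposition \ref{prop:half} over all dyadic scales.

\begin{prop}[Flat solutions]\label{prop:flat}
For every $0<\sigma\le1$ there is $\eta=\eta(N,\mathbf p,\Gamma,\sigma)>0$ with the following property. Let $u$ be a normalized solution with datum $f$, and suppose that for some $b\in[-1,1]^N$
\[
\sup_{x\in B_1}|u(x)-b\cdot x|\le\eta\qquad\mbox{and}\qquad\|f\|_{L^{N,\theta}(B_1)}\le\eta .
\]
Then $|u_{x_k}-b_k|\le\sigma$ almost everywhere in $B_{1/2}$, for $k=1,\dots,N$.
\end{prop}

\begin{proof}
Since $u$ can be replaced by $-u$, it suffices to prove that $u_{x_k}\le b_k+\sigma$. The interval $[b_k,b_k+\sigma]\subset[-2,2]$ contains an interval
\[
\mathcal J=[L_0-\sigma/8,\,L_0+\sigma/8]
\]
whose distance from $\xi_k$ is at least $\sigma/4$.

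Let $\nu$ be given by Proposition \ref{prop:half}. We put $d_j=2^{-j}d_0$, where $d_0=d_0(\nu,\sigma)\le\nu$ is so small that
\[
\sum_{j=0}^\infty\sqrt{d_j}\le\sum_{j=0}^\infty d_j^{1/8}\le\frac\sigma{48}.
\]
We then define
\[
\mu_j=\inf\{\mu>0\,:\,\omega_f(\mu)\le d_j\},\qquad\delta_j=d_j^{1/8}+\frac{d_j\,\mu_j}\nu .
\]
As $\omega_f$ is non-increasing and $\nu\,\delta_j/d_j>\mu_j$, the pair $(d_j,\delta_j)$ satisfies \eqref{halfhyp}. On the other hand, $0<\mu<\mu_j$ implies $d_j<\omega_f(\mu)$. By Lemma \ref{lm:lorentz},
\[
\sum_{j=0}^\infty d_j\,\mu_j=\int_0^\infty\sum_{j\,:\,\mu<\mu_j}d_j\;d\mu\le2\int_0^\infty\omega_f(\mu)\,d\mu\le C\,\eta^\theta .
\]
We fix $\eta$ so that $C\,\eta^\theta/\nu\le\sigma/48$ and $2\,\eta\le\sigma\,d_0/8$. Then $3\sum_j\delta_j\le\sigma/8$. If we set
\[
L_{j+1}=L_j+3\,\delta_j,\qquad r_0=\frac34,\qquad r_{j+1}=r_j-\sqrt{d_j},
\]
we have $[L_j-\delta_j,L_j+\delta_j]\subset\mathcal J$ and $r_j>1/2$ for every $j$. We claim that
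\begin{equation}\label{induction}
u(x+d_j\,e_k)-u(x)\le L_j\,d_j,\qquad\mbox{for every }x\in B_{r_j}.
\end{equation}
For $j=0$, the left-hand side is at most $b_k\,d_0+2\,\eta\le(b_k+\sigma/8)\,d_0\le L_0\,d_0$. The passage from $j$ to $j+1$ is Proposition \ref{prop:half}, applied at each $x_0\in B_{r_{j+1}}$. Finally, we divide \eqref{induction} by $d_j$ and let $j\to\infty$. Since $L_j\le b_k+\sigma$, the conclusion follows.
\end{proof}

\begin{prop}\label{prop:uniform}
Let $0<\varepsilon\le1$ and $M>0$. Let $u\in C^1(\overline{B_{2R}})$ be a weak solution of \eqref{regeq}, with $|u|\le M$ and $f\in L^{N,\theta}(B_{2R})$. Then, for some $C=C(N,\mathbf p)$,
\[
\sum_{i=1}^N\|u_{x_i}\|^{p_i}_{L^\infty(B_R)}\le C\left[\sum_{i=1}^N\Big(\frac MR\Big)^{p_i}+\|f\|^{\overline p\,'}_{L^{N,\theta}(B_{2R})}+\varepsilon^{\frac{p_1}2}\right].
\]
\end{prop}

\begin{proof}
Let $\eta=\eta(N,\mathbf p)$ be the constant of Proposition \ref{prop:flat} for the functions \eqref{model} and $\sigma=1/2$. We set
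\[
\Phi(r)=\max_{1\le i\le N}\|u_{x_i}\|^{p_i}_{L^\infty(B_r)},\qquad H=\frac M\eta,\qquad\mathcal E=\Big(\frac{\|f\|_{L^{N,\theta}(B_{2R})}}\eta\Big)^{\overline p\,'}+\varepsilon^{\frac{p_1}2}.
\]
Given $R\le r<r'\le2R$ and $\overline x\in B_r$, we apply the scaling \eqref{scaling} with
\[
\Lambda=\Phi(r')+\sum_{i=1}^N\Big(\frac H{r'-r}\Big)^{p_i}+\mathcal E .
\]
The entries of $T$ do not exceed $r'-r$. Thus $\overline x+TB_1\subset B_{r'}$, and $|v_{y_i}|\le1$ in $B_1$. Also $\varepsilon_i\le\varepsilon^{1-p_1/p_i}\le1$, so $v$ is a normalized solution. It satisfies $|v|\le\eta$, and $\|\widetilde f\|_{L^{N,\theta}(B_1)}\le\eta$ by \eqref{scalingf}.

Proposition \ref{prop:flat} with $b=0$ gives $|v_{y_i}(0)|\le1/2$. This means that $|u_{x_i}(\overline x)|^{p_i}\le2^{-p_i}\Lambda\le\Lambda/2$. As $\overline x\in B_r$ is arbitrary,
\[
\Phi(r)\le\frac12\,\Phi(r')+\sum_{i=1}^N\Big(\frac H{r'-r}\Big)^{p_i}+\mathcal E .
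\]
We iterate this inequality along the radii $r_j=(2-\tau^j)\,R$, where $\tau^{p_N}=3/4$. For every $n$ we obtain
\[
\Phi(R)\le2^{-n}\,\Phi(2R)+\sum_{j=0}^{n-1}2^{-j}\left[\frac{(4/3)^j}{(1-\tau)^{p_N}}\sum_{i=1}^N\Big(\frac HR\Big)^{p_i}+\mathcal E\right].
\]
Since $\Phi(2R)$ is finite, it only remains to let $n\to\infty$.
\end{proof}

\section{Differentiability for the homogeneous equation}\label{sec:hom}

We use the following known fact. It is contained in \cite[Theorem 1.4]{LOS2} for $p_1\ge2$ (see also \cite[Theorem 1.1]{GLWZ}), and in \cite[Theorem 1.1]{Bou} for $N=2$.

\begin{prop}\label{prop:known}
If $p_1\ge2$ or $N=2$, every locally Lipschitz weak solution of \eqref{equation} with $f\equiv0$ is of class $C^1$.
\end{prop}

Proposition \ref{prop:flat} requires no upper bound on $A_i'$, and this allows us to go below the threshold $p_1=2$. The normalization in the next proof is close to the one in \cite[Section 2.2]{LOS2}.

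\begin{prop}\label{prop:below}
For every $P\ge2$ there is $p_*=p_*(N,P)<2$ with the following property. If $p_*\le p_1\le p_N\le P$, every Lipschitz weak solution $V$ of \eqref{equation} in $B_1$ with $f\equiv0$ is differentiable at the origin.
\end{prop}

\begin{proof}
{\bf Step 1: normalization.} Suppose that $3/2\le p_1\le p_N\le P$ and that $V$ is not differentiable at $0$. Let $\underline b_i$ and $\overline b_i$ be the essential lower and upper limits of $V_{x_i}$ at $0$. They differ for at least one $i$. We write $a_i(\xi)=|\xi|^{p_i-2}\xi$ and
\[
\psi_i(\tau)=\tau\,\big(a_i(\underline b_i+\tau)-a_i(\underline b_i)\big),
\]
which is an increasing bijection of $[0,\infty)$. Define $\tau_i>0$ by
\[
\psi_i(\tau_i)=\max_{1\le j\le N}\psi_j\big(2\,(\overline b_j-\underline b_j)\big).
\]
Then $\overline b_i-\underline b_i\le\tau_i/2$ for every $i$, with equality for some index $k$. We set
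\[
v(y)=\frac{V(rTy)-V(0)}r-\underline b\cdot Ty,\qquad T={\rm diag}(1/\tau_i),
\]
so that $v_{y_i}=(V_{x_i}-\underline b_i)/\tau_i$. For $r$ small enough, $|v_{y_i}|\le1$ in $B_1$ for every $i$. Moreover,
\begin{equation}\label{oscillation}
\operatorname*{ess\,osc}_{B_\rho}v_{y_k}\ge\frac12,\qquad\mbox{for every }0<\rho\le1 .
\end{equation}
Since $\psi_i(\tau_i)$ does not depend on $i$, the function $v$ satisfies \eqref{weak} with $f\equiv0$ and
\begin{equation}\label{shifted}
A_i(\xi)=\frac{a_i(c_i+\xi)-a_i(c_i)}{a_i(c_i+1)-a_i(c_i)},\qquad c_i=\frac{\underline b_i}{\tau_i}.
\end{equation}
We have $A_i(0)=0$ and $A_i'(\xi)=|c_i+\xi|^{p_i-2}/\int_0^1|c_i+s|^{p_i-2}\,ds$. On $[-2,2]$ this derivative is comparable to $1$ if $|c_i|\ge4$, and to $|c_i+\xi|^{p_i-2}$ if $|c_i|\le4$, with constants depending only on $P$. Hence the functions \eqref{shifted} are admissible for the exponents $(P,\dots,P)$, with $\xi_i=-c_i$ and $\Gamma=\Gamma(P)$.

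\vskip.2cm\noindent
{\bf Step 2: compactness.} If the statement is false, Step 1 provides normalized solutions $v^n$ satisfying \eqref{oscillation}, with exponents $2-1/n\le p_i^n\le P$ and parameters $c_i^n$. Along a subsequence, $v^n\to v$ uniformly, $p_i^n\to\pi_i\in[2,P]$ and $c^n_i\to c_i\in[-\infty,+\infty]$.

The functions $A_i^n$ converge uniformly on $[-2,2]$. If $c_i$ is finite, the limit is \eqref{shifted} with exponent $\pi_i$. Otherwise it is the identity, which is \eqref{shifted} with exponent $2$ and parameter $0$. By Lemma \ref{lm:stab}, $v$ solves the limit equation. After adding a linear function to $v$, and dilating and relabelling the axes, this is \eqref{equation} with $f\equiv0$ and all exponents at least $2$. Thus $v$ is $C^1$ by Proposition \ref{prop:known}.

Let $b=\nabla v(0)$. Let $\eta$ be given by Proposition \ref{prop:flat} for $(P,\dots,P)$, $\Gamma(P)$ and $\sigma=1/8$. With the notation \eqref{blow}, we fix $\rho$ so small that $|v_\rho(y)-b\cdot y|\le\eta/2$ in $B_1$. For $n$ large, $|v^n_\rho(y)-b\cdot y|\le\eta$ in $B_1$. Therefore $|v^n_{y_i}-b_i|\le1/8$ almost everywhere in $B_{\rho/2}$, for every $i$. This contradicts \eqref{oscillation}.
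\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem L}
Adding a constant to $U$ preserves local minimality, so we may assume that $\|U\|_{L^\infty(B_{4R})}\le\osc_{B_{4R}}U$. Let $u^\varepsilon$ and $f_\varepsilon$ be as in Lemma \ref{lm:approx}. By Lemma \ref{lm:lorentz},
\[
\|f_\varepsilon\|_{L^{N,\theta}(B_{2R})}\le C\,\|f\|_{L^{N,\theta}(B_{4R})}.
\]
We apply Proposition \ref{prop:uniform} to $u^\varepsilon$, with $M=\osc_{B_{4R}}U+\varepsilon$. Along a sequence $\varepsilon\to0$ we have $\nabla u^\varepsilon\to\nabla U$ almost everywhere, and \eqref{main} follows.\qed

\subsection{Proof of Theorem O}
{\bf Step 1: choice of the levels.} For $j\ge0$, let
\[
a_j=\min\Big\{1,\big(2^{jN}\lambda_h(2^j)\big)^{\frac\theta N}\Big\}.
\]
Since $|E|<\infty$ and $h\notin L^{N,\theta}(E)$, we have $\sum_ja_j=\infty$. Call $j$ {\it good} if $a_j>0$ and $a_l\le2^{(l-j)/4}a_j$ for all $l\ge j$.

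For each $i$, the sequence $2^{-l/4}a_l$ attains a positive maximum over $l\ge i$ at some index $j\ge i$. This index is good, and $a_i\le2^{-(j-i)/4}a_j$. Hence $\sum_ia_i\le C\sum_{j\ {\rm good}}a_j$, and the last series diverges. It still diverges if we keep only the good indices of one suitable parity, say $j_0<j_1<\dots$. The numbers $\mu_n=2^{j_n}$ and $\alpha_n=a_{j_n}\in(0,1]$ then satisfy
\begin{equation}\label{levels}
\sum_{n=0}^\infty\alpha_n=\infty,\qquad\mu_{n+1}\ge4\,\mu_n,\qquad\frac{\alpha_{n+1}}{\alpha_n}\le\Big(\frac{\mu_{n+1}}{\mu_n}\Big)^{\frac14},\qquad\frac{\alpha_n^{N+\kappa}}{\mu_n^N}\le\lambda_h(\mu_n).
\end{equation}

\vskip.2cm\noindent
{\bf Step 2: the boxes.} Let $I=\{1\}\cup\{i:p_i\le2\}$. We put $\beta_i=1$ for $i\in I$ and $\beta_i=2/p_i$ for $i\notin I$. Thus
\[
0<\beta_i\le1,\qquad\sum_{i=1}^N(2-\beta_i)=N+\kappa .
\]
Let $K\ge1$ and $0<\tau\le1/(2K)$ be two constants, to be fixed in Step 3. Starting from $G_0=1$, we define
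\[
\delta_n=\frac{\tau\,\alpha_n}{G_n},\qquad G_{n+1}=(1+\delta_n)\,G_n=G_n+\tau\,\alpha_n .
\]
Then $G_n$ increases to $+\infty$ and $G_n\le n+1$. We also set
\[
H_n=\frac{K\,\delta_n^2\,G_n}{\mu_n},\qquad s_{n,i}=\delta_n^{\beta_i}\,G_n^{1/p_i},\qquad r_{n,i}=\frac{H_n}{s_{n,i}}=\frac{K\,(\tau\,\alpha_n)^{2-\beta_i}}{\mu_n}\;G_n^{\beta_i-1-\frac1{p_i}},
\]
and $Q_n=\prod_{i=1}^N(-r_{n,i},r_{n,i})$. The last exponent of $G_n$ is negative. Hence \eqref{levels} gives
\begin{equation}\label{boxes}
\frac{r_{n+1,i}}{r_{n,i}}\le\Big(\frac{\mu_n}{\mu_{n+1}}\Big)^{\frac12}\le\frac12,\qquad|Q_n|\le\frac{(2K)^N\,(\tau\,\alpha_n)^{N+\kappa}}{\mu_n^N}\le\min\big\{\lambda_h(\mu_n),\,\mu_n^{-N}\big\}.
\end{equation}

\vskip.2cm\noindent
{\bf Step 3: the function.} Define $b^n\in\mathbb R^N$ by $b^n_i=G_n^{1/p_i}$ for $i\in I$ and $b_i^n=0$ for $i\notin I$. Note that $0\le b^{n+1}_i-b_i^n\le s_{n,i}$ for every $i$. We fix $\chi\in C^\infty_0((-1,1)^N)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]^N$, and we set
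\[
v^n(x)=\chi\Big(\frac{x_1}{r_{n,1}},\dots,\frac{x_N}{r_{n,N}}\Big)\,(b^{n+1}-b^n)\cdot x,\qquad U(x)=b^0\cdot x+\sum_{n=0}^\infty v^n(x).
\]
By \eqref{boxes}, the sum is locally finite away from the origin, and
\[
U=b^0\cdot x\ \mbox{ outside }Q_0,\qquad U=b^n\cdot x+v^n\ \mbox{ on }Q_n\setminus Q_{n+1}.
\]
In the variables $y_i=x_i/r_{n,i}$, we have $v^n=H_n\,\chi(y)\,c\cdot y$ for some $c\in[0,1]^N$. Therefore, with $C_0=C_0(N)$,
\[
|v^n_{x_i}|\le C_0\,s_{n,i},\qquad|v^n_{x_ix_i}|\le C_0\,\frac{s_{n,i}^2}{H_n}.
\]
We require that $\tau\le1/(2C_0)$. On $Q_n\setminus Q_{n+1}$ we then have
\begin{equation}\label{gradU}
\frac12\,G_n^{1/p_i}\le U_{x_i}\le\frac32\,G_n^{1/p_i}\quad(i\in I),\qquad|U_{x_i}|\le C_0\,(\delta_n^2\,G_n)^{1/p_i}\quad(i\notin I).
\end{equation}
Recall that $p_i>2$ for $i\notin I$. Thus each $|U_{x_i}|^{p_i-2}U_{x_i}$ is $C^1$ in $\mathbb R^N\setminus\{0\}$, and we can define $f$ there by \eqref{equation}. In both cases of \eqref{gradU}, we get
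\[
(p_i-1)\,|U_{x_i}|^{p_i-2}\,|U_{x_ix_i}|\le C_2\,\frac{\delta_n^2\,G_n}{H_n}=\frac{C_2}K\,\mu_n\qquad\mbox{on }Q_n\setminus Q_{n+1},
\]
with $C_2=C_2(N,\mathbf p)\ge1$. We choose $K=N\,C_2$ and $\tau=\min\{1/(2K),1/(2C_0)\}$. Then
\[
|f|\le\mu_n\ \mbox{ on }Q_n\setminus Q_{n+1},\qquad f=0\ \mbox{ outside }Q_0 .
\]

\vskip.2cm\noindent
{\bf Step 4: conclusion.} By \eqref{boxes}, $\int|f|\,dx\le\sum_n\mu_n^{1-N}<\infty$. Given $\mu>0$, let $n$ be the first index such that $\mu_n>\mu$. Then $\{|f|>\mu\}\subset Q_n$, and so
\[
\lambda_f(\mu)\le|Q_n|\le\lambda_h(\mu_n)\le\lambda_h(\mu).
\]
By \eqref{gradU} with $i=1$, we have $U_{x_1}(x)\to+\infty$ as $x\to0$.

It remains to check minimality. Since ${\rm diam}\,Q_n\le C\,2^{-n}$ and $G_n\le n+1$, near the origin
\[
\frac{|U(x)|}{|x|}+|\nabla U(x)|\le C\,\log\frac1{|x|}.
\]
Hence $U$ is continuous and belongs to $W^{1,\mathbf p}_{\rm loc}(\mathbb R^N)$. As $N\ge2$, the integral of $\sum_i|U_{x_i}|^{p_i-1}$ over $\partial B_r$ tends to $0$ with $r$. Therefore \eqref{equation} holds in the sense of distributions in all of $\mathbb R^N$. By mollification, it can be tested with every bounded and compactly supported $\varphi\in W^{1,\mathbf p}_{\rm loc}(\mathbb R^N)$. By convexity, $U$ is a local minimizer.\qed

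\subsection{Proof of Theorem C}
Let $x_0\in\Omega$. Thanks to Theorem L, we can apply \eqref{scaling} with $\varepsilon=0$, $\Lambda$ large and $H$ small. We may thus assume that $x_0=0$ and that $U$ is a normalized solution. The data of the functions $U_\rho$ in \eqref{blow} have quasi-norm $\|f\|_{L^{N,\theta}(B_\rho)}$. This tends to $0$ with $\rho$, by dominated convergence.

Suppose that for some $b\in\mathbb R^N$
\begin{equation}\label{affine}
\liminf_{\rho\to0}\;\sup_{y\in B_1}|U_\rho(y)-b\cdot y|=0 .
\end{equation}
Then $b\in[-1,1]^N$. For every $0<\sigma\le1$, Proposition \ref{prop:flat} applies to some $U_\rho$, and gives $|U_{x_i}-b_i|\le\sigma$ almost everywhere in $B_{\rho/2}$. Hence
\begin{equation}\label{continuity}
\lim_{r\to0}\|\nabla U-b\|_{L^\infty(B_r)}=0 .
\end{equation}
At a point of differentiability, \eqref{affine} holds with $b=\nabla U(0)$. This proves (i).

Assume now that $N=2$, or that $p_*\le p_1\le p_N\le P$ with $p_*$ as in Proposition \ref{prop:below}. Along a sequence $\rho_n\to0$, the functions $U_{\rho_n}$ converge uniformly in $B_1$ to a Lipschitz function $V$. By Lemma \ref{lm:stab}, $V$ solves \eqref{equation} with $f\equiv0$. By Proposition \ref{prop:known} or \ref{prop:below}, it is differentiable at $0$. With $b=\nabla V(0)$ and $0<r<1$,
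\[
\sup_{y\in B_1}|U_{r\rho_n}(y)-b\cdot y|\le\frac1r\,\sup_{B_1}|U_{\rho_n}-V|+\sup_{y\in B_1}|V_r(y)-b\cdot y| .
\]
Letting first $n\to\infty$ and then $r\to0$, we obtain \eqref{affine}. Thus \eqref{continuity} holds at every point of $\Omega$, with a vector $b$ depending on the point. This means that $U\in C^1(\Omega)$.\qed

\end{document}
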